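# Which ultraproducts of finite groups are minimally almost periodic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that ultraproducts of increasingly quasirandom groups with small cosocles have no non-trivial finite-dimensional unitary representations. We give a necessary and sufficient condition for this conclusion, valid for every sequence of finite or profinite groups. It involves only the commutator width and the permutation action on the simple factors of chief factors. The main step also shows that every composition factor of a finite abstract quotient of a profinite group occurs in a continuous quotient. In addition, we prove Yang's theorem with the optimal quantitative bound, answer his question on q.u.p. classes, and show that a conjecture of Pyber fails already for commutator width one.

## 1. Introduction

For a group $G$, let $m(G)$ be the least dimension of a non-trivial finite-dimensional unitary representation, or $\infty$ if there is none. Representations are not assumed continuous. The group is *$D$-quasirandom* if $m(G)\ge D$, and *minimally almost periodic* if $m(G)=\infty$. Let $\operatorname{cw}(G)$ be the least $w$ such that every element of $G$ is a product of $w$ commutators, or $\infty$ if there is none. The letters $S,T$ always denote non-abelian finite simple groups.

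Following Yang [Y], a class of groups is *q.u.p.* if every sequence $(G_i)$ in it with $m(G_i)\to\infty$ has minimally almost periodic non-principal ultraproducts. It is *Q.U.P.* if, for some unbounded non-decreasing function $f$, ultraproducts of sequences of its $D$-quasirandom members are $f(D)$-quasirandom.

### Previous results

Bergelson and Tao [BT] proved that the groups $\mathrm{SL}_2(p)$ form a q.u.p. class. For finite simple groups see [Y, Pi]. Let $\mathcal C_n$ be the class of Cartesian products of finite quasisimple groups and of finite groups whose cosocle contains at most $n$ conjugacy classes. (The cosocle is the intersection of the maximal normal subgroups.) The main theorem of [Y] says that $\mathcal C_n$ is Q.U.P., with no explicit $f$. That paper leaves open whether q.u.p. implies Q.U.P. It also records Pyber's conjecture that the groups with $\operatorname{cw}\le n$ form a Q.U.P. class.

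Palacín [Pa] showed that growing quasirandomness is equivalent to the absence of non-trivial *internal* compactifications of an ultraproduct of finite groups. Nikolov, Schneider and Thom [NST] showed that every compactification of such an ultraproduct has abelian identity component. Together with the Nikolov–Segal theorems [NS1, NS2], this settles the case of boundedly generated groups.

Without a bound on the number of generators, the remaining difficulty is the discontinuous finite quotients of profinite groups. Nahlus and Yang [NY] studied these for semisimple and related groups. They also showed that every finite group is a quotient of an ultraproduct of finite perfect groups. For general profinite groups, Bar-On and Nikolov [BN] proved that an abstract composition factor is a *section* of a topological one. They also proved that a non-trivial finite abstract quotient $Q$ forces a topological composition factor of order bounded in terms of $|Q|$. To my knowledge, these are the strongest previous results.

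### New results

A chief or composition factor of a profinite group $G$ means one of a continuous finite quotient. A non-abelian chief factor is a product $T_1\times\dots\times T_k$ of simple groups, which $G$ permutes transitively by conjugation. We call the $T_j$ *simple factors* of $G$, and *$S$-factors* if $T_j\cong S$.

**Definition.** Let $\delta_S(G)$ be the least size of a finite set $X\subseteq G$ such that no $S$-factor of $G$ is normalised by all elements of $X$. Put $\delta_S(G)=\infty$ if there is no such set.

Thus $\delta_S(G)=0$ exactly when $S$ is not a composition factor, and $\delta_S(G)=\infty$ if $S$ is a continuous quotient. For finite $G$, the Jordan–Hölder theorem shows that $\delta_S(G)$ can be read off from any one chief series.

Limits along an ultrafilter are taken in $\mathbb N\cup\{\infty\}$.

**Theorem A.** *Let $(G_i)_{i\in\mathbb N}$ be any finite or profinite groups, let $\omega$ be a non-principal ultrafilter, and let $G=\prod_\omega G_i$.*

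1. *$G$ has an almost simple quotient with socle $S$ if and only if $\lim_\omega\delta_S(G_i)=\infty$.*
2. *$G$ is minimally almost periodic if and only if*
$$\lim_\omega \operatorname{cw}(G_i)<\infty\qquad\text{and}\qquad \lim_\omega\delta_S(G_i)<\infty\ \text{ for every }S.$$
3. *Suppose $\lim_\omega\operatorname{cw}(G_i)<\infty$. Put $\sigma=\min\{m(S):\lim_\omega\delta_S(G_i)=\infty\}$, with $\min\varnothing=\infty$. Then $\sqrt{\sigma+1}\le m(G)\le\sigma$.*

Both bounds in (3) are attained, by the constant sequences $\mathrm{SL}_2(5)$ and $\mathrm{Alt}(5)$ respectively. The main ingredient is the following theorem.

**Theorem B.** *Let $G$ be a profinite group and $X\subseteq G$ a finite set. There are $y_1,\dots,y_5\in G$ such that $L=\overline{\langle X,y_1,\dots,y_5\rangle}$ has these properties:*

1. *every composition factor of $L$ is a composition factor of $G$;*
2. *every non-abelian chief factor of $L$ is $L$-isomorphic to the product of an $L$-orbit of simple factors of $G$.*

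*Consequently, every composition factor of a finite abstract quotient of $G$ is a composition factor of a continuous finite quotient of $G$.*

The last assertion removes the word "section" from the result of Bar-On and Nikolov; compare Question 25 and Proposition 27 of [BN].

On Yang's own class, and on a larger one, no quasirandomness is lost. Let $\mathcal D_n$ be the class of Cartesian products of finite groups $F$ having a normal subgroup $N$ such that

- $N$ is a union of at most $n$ conjugacy classes of $F$, and
- $F/N$ is a direct product of $n$-generator groups.

Finite simple and quasisimple groups are 2-generated, so $\mathcal C_n\subseteq\mathcal D_{\max(n,2)}$.

**Theorem C.** *Every Cartesian product, and hence every ultraproduct, of $D$-quasirandom groups in $\mathcal D_n$ is $D$-quasirandom. In particular, Yang's theorem holds with $f(D)=D$.*

**Theorem D.** *An arbitrary class of groups is q.u.p. if and only if it is Q.U.P. A class of finite or profinite groups has these properties if and only if, for each of the functions $\operatorname{cw}$ and $\delta_S$, there is a $D$ such that this function is bounded on the $D$-quasirandom members of the class.*

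**Theorem E.** *For every $S$ there are finite groups $G_i$ with $\operatorname{cw}(G_i)=1$ and $m(G_i)\to\infty$, all of whose non-principal ultraproducts map onto $S$. So Pyber's conjecture is false for every $n\ge1$.*

The groups in Theorem E are essentially those of Nikolov [N, Theorem 4]; see also [Se, Proposition 2]. Failure of the conjecture for some large $n$ can be extracted from those papers. What we add is the quotient $S$ and the width one.

## 2. Results used

We use the following published results. Several depend on the classification of finite simple groups.

**(R1)** [NS1] Every finite-index subgroup of a topologically finitely generated profinite group is open.

**(R2)** [NS2, Theorem 1.6] There is a function $c$ with the following property. If $L$ is profinite with a symmetric topological generating set $Y$ of size at most $r$, then every element of $[L,L]$ is a product of $c(r)$ commutators $[x,y]$ with $x\in L$, $y\in Y$. In particular, finite perfect $n$-generator groups have $\operatorname{cw}\le c(2n)$.

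**(R3)** [NS2, Theorem 1.4], [Z] Let $E$ be a finite $n$-generator group and $E^q$ the subgroup generated by its $q$th powers. Both the index $|E:E^q|$ and the number of $q$th powers needed to express an element of $E^q$ are bounded in terms of $n$ and $q$.

**(R4)** [LM] If a non-cyclic finite group $M$ has a unique minimal normal subgroup $N$, then $d(M)=\max(2,d(M/N))$, where $d$ denotes the least number of generators. In particular $d(T)=2$, so $|\operatorname{Aut}T|\le|T|^2$.

**(R5)** [G] If $M$ is finite, $N\trianglelefteq M$, $d(M)\le2$ and $M=\langle y_1,y_2\rangle N$, then $M=\langle y_1v_1,y_2v_2\rangle$ for some $v_1,v_2\in N$.

**(R6)** [Sc] A subgroup of $T^k$ that projects onto every factor is a direct product of full diagonal subgroups, taken over the blocks of a uniquely determined partition of the factors.

**(R7)** (Schreier's conjecture.) $\operatorname{Out}(S)$ is soluble. Hence a perfect almost simple group is simple.

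**(R8)** [LOST] Every element of $S$ is a commutator.

## 3. Proof of Theorem B

Let $V=\prod_{\alpha\in\Omega}T_\alpha$ be a non-abelian chief factor of $G$, with all $T_\alpha\cong T$. For $O\subseteq\Omega$ write $V_O=\prod_{\alpha\in O}T_\alpha$. Call a subgroup $L\le G$ *full on $V$* if:

- **(F1)** for every $\alpha$, the stabiliser of $T_\alpha$ in $L$ induces on $T_\alpha$ a group containing $\operatorname{Inn}(T_\alpha)$;
- **(F2)** for every $L$-orbit $O\subseteq\Omega$, the only $L$-invariant subgroups of $V_O$ are $1$ and $V_O$.

These conditions depend only on the $G$-isomorphism type of $V$.

**Lemma 1.** *Let $V$ be a non-abelian minimal normal subgroup of a finite group $G$. Let $X\subseteq G$ and $y_1,\dots,y_5\in G$. There are $v_1,\dots,v_5\in V$ such that $L=\langle X,y_1v_1,\dots,y_5v_5\rangle$ is full on $V$.*

*Proof.* The group $V$ acts trivially on $\Omega$. If $O\subseteq\Omega$ is $y$-invariant, the action of $yv$ on $V_O$ depends only on $y$ and the $O$-coordinates of $v$. We can therefore make our choices one orbit at a time.

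*Choice of $v_1,v_2$.* Put $M=\langle y_1,y_2\rangle V$. For an $M$-orbit $O$, let $M_O\le\operatorname{Aut}(V_O)$ be the induced group. Its subgroup $\operatorname{Inn}(V_O)$ is minimal normal and has trivial centraliser, so it is the unique minimal normal subgroup. The quotient is generated by the images of $y_1,y_2$.

By (R4) and (R5), we can choose the $O$-coordinates of $v_1,v_2$ so that the images of $y_1v_1,y_2v_2$ generate $M_O$. Do this for every $M$-orbit. Then (F1) holds for any choice of $v_3,v_4,v_5$.

*Choice of $v_3,v_4,v_5$.* The permutation group $\Pi$ induced by $L$ on $\Omega$ does not depend on the $v_j$. Fix a $\Pi$-orbit $O$, of size $k$.

Suppose that $1<K<V_O$ and that $K$ is $L$-invariant. By (F1), the projection of $K$ to each $T_\alpha$ is trivial or surjective. By transitivity, all these projections are surjective. By (R6), $K$ is a product of full diagonals over a $\Pi$-invariant partition of $O$ with blocks of size greater than one.

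Refine this partition to a partition $\mathcal B$ that is minimal among the $\Pi$-invariant partitions with blocks of size greater than one. (The one-block partition is allowed.) The product of the projections of $K$ to the groups $V_B$, $B\in\mathcal B$, is again $L$-invariant, and it is a product of full diagonals over $\mathcal B$.

Call a product of full diagonals over such a minimal partition a *candidate*. We have shown that (F2) holds for $O$ provided no candidate is $L$-invariant.

There are at most $k-1$ minimal partitions. Indeed, the blocks through a fixed point belonging to two distinct minimal partitions meet only in that point. Consider a minimal partition with blocks of size $b$, and put $e=k-k/b\ge k/2$. It supports $|\operatorname{Aut}T|^e\le|T|^{2e}$ candidates. Each is self-normalising in $V_O$ and has index $|T|^e$.

For a candidate $K$, the set $\{v\in V_O:K^{y_jv}=K\}$ is therefore empty or a coset of $K$. Choose the $O$-coordinates of $v_3,v_4,v_5$ independently and uniformly at random. A given candidate is $L$-invariant with probability at most $|T|^{-3e}$. So the probability that some candidate is $L$-invariant is at most
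$$(k-1)|T|^{-k/2}\le(k-1)60^{-k/2}<1.$$
A suitable choice thus exists for each orbit $O$. ∎

**Proposition 2.** *Let $G$ be profinite and $X\subseteq G$ finite. There are $y_1,\dots,y_5\in G$ such that $\langle X,y_1,\dots,y_5\rangle$ is full on every non-abelian chief factor of $G$.*

*Proof.* First let $G$ be finite, and use induction on $|G|$. Take a minimal normal subgroup $V$, choose five suitable elements of $G/V$, and lift them to $G$. If $V$ is non-abelian, adjust the lifts by Lemma 1. This does not change their images in $G/V$. By Jordan–Hölder, every chief factor of $G$ is $G$-isomorphic to $V$ or to a chief factor of $G/V$, so the lifts are as required.

Now let $G$ be profinite. For each open normal subgroup $B$, the tuples that work for $G/B$ form a non-empty closed subset of $G^5$. These sets shrink as $B$ shrinks, so by compactness they have a common point. ∎

*Proof of Theorem B.* Take the $y_j$ from Proposition 2. Every continuous finite quotient of $L$ is a quotient of $LB/B$ for some open normal subgroup $B$ of $G$. So in proving (1) and (2) we may assume that $G$ is finite.

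Take a chief series of $G$. Write each non-abelian factor as $V_{O_1}\times\dots\times V_{O_r}$, where the $O_j$ are the $L$-orbits, and refine the series by the partial products. This gives a series of $L$-invariant subgroups
$$1=H_0\trianglelefteq H_1\trianglelefteq\dots\trianglelefteq H_s=G.$$
The groups $L\cap H_j$ form a normal series of $L$, and there are $L$-equivariant embeddings
$$(L\cap H_j)/(L\cap H_{j-1})\hookrightarrow H_j/H_{j-1}.$$

If the right side is an elementary abelian $p$-group, then the left side is a $p$-group, and $C_p$ is a composition factor of $G$. Otherwise the right side is some $V_O$. By (F2), the left side is then either trivial or a chief factor of $L$ that is $L$-isomorphic to $V_O$. Now (1) and (2) follow from Jordan–Hölder.

Finally, let $G$ be profinite and let $\phi:G\to Q$ be an abstract epimorphism onto a finite group. Choose a finite $X$ with $\phi(X)=Q$. By (R1), $Q$ is a continuous quotient of the corresponding $L$. The last assertion follows from (1). ∎

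## 4. Simple quotients of ultraproducts

**Proposition 3.** *A profinite group $P$ with $\delta_S(P)<\infty$ has no abstract almost simple quotient with socle $S$.*

*Proof.* Suppose $\phi:P\to Q$ is such a quotient. Choose a finite set $X$ such that $\phi(X)=Q$ and no $S$-factor is normalised by all of $X$. Let $L\supseteq X$ be given by Theorem B. By (R1), $Q$ is a continuous quotient of $L$, so $L$ has a chief factor isomorphic to $S$. By Theorem B(2), some $L$-orbit of $S$-factors of $P$ has length one. This contradicts the choice of $X$. ∎

**Lemma 4.** *For any family of profinite groups, $\delta_S(\prod_iG_i)\le\sup_i\delta_S(G_i)$.*

*Proof.* A continuous finite quotient of the product is a quotient of a finite product of continuous finite quotients of the $G_i$. Hence each chief factor of the product is equivariantly isomorphic to a chief factor of some $G_i$, on which the product acts through the $i$th coordinate.

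If the supremum is $d<\infty$, choose in each $G_i$ a $d$-tuple as in the definition of $\delta_S$, padding with identities if necessary. Combining these coordinatewise gives a suitable $d$-tuple in the product. ∎

*Proof of Theorem A(1).* Suppose $\delta_S(G_i)$ is bounded on a set $J\in\omega$. Then $G$ is a quotient of $\prod_{i\in J}G_i$. By Lemma 4 and Proposition 3, it has no almost simple quotient with socle $S$.

Conversely, suppose $\lim_\omega\delta_S(G_i)=\infty$, and put $P=\prod_iG_i$. Let $\Lambda$ be the set of pairs $(i,T)$ with $T$ an $S$-factor of $G_i$. For each pair fix an identification $T\cong S$. For $J\in\omega$ and finite $X\subseteq P$, put
$$\Lambda(J,X)=\{(i,T)\in\Lambda: i\in J,\ \text{and } x_i\text{ normalises }T\text{ for all }x\in X\}.$$
These sets are non-empty by hypothesis, and the family is closed under finite intersections. Let $\mathcal U$ be an ultrafilter on $\Lambda$ containing all of them.

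Let $g\in P$. For $\mathcal U$-almost all $(i,T)$, the element $g_i$ induces an automorphism of $T\cong S$. Since $\operatorname{Aut}S$ is finite, this automorphism is almost everywhere equal to a single element $\phi(g)$. The map $\phi:P\to\operatorname{Aut}S$ is a homomorphism. It factors through $G$, because $\Lambda(J,\varnothing)\in\mathcal U$ for all $J\in\omega$.

Apply Proposition 2 with $X=\varnothing$ in each $G_i$, obtaining $y_1,\dots,y_5\in P$. There is a pair $(i,T)$ such that the $i$th coordinates of all five elements normalise $T$ and induce $\phi(y_1),\dots,\phi(y_5)$ on it. By (F1), $\phi(P)\supseteq\operatorname{Inn}S$. ∎

## 5. Unitary representations

The next lemma uses the argument of [NST]. We include the proof because we need it for all profinite groups.

**Lemma 5.** *If $P$ is profinite and $\rho:P\to U(n)$ is any homomorphism, then $\rho(P)$ has an abelian normal subgroup of finite index.*

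*Proof.* Put $\ell(g)=\|\rho(g)-1\|$, using the operator norm. This function is symmetric, subadditive and conjugation invariant, so $\ell([x,y])\le2\ell(y)$. Every non-trivial subgroup of $U(n)$ contains an element $u$ with $\|u-1\|\ge1$, since an eigenvalue other than $1$ has a power with non-positive real part.

Let $\varepsilon=1/(2c(4))$. Suppose $\ell(a),\ell(b)<\varepsilon$, and put $L=\overline{\langle a,b\rangle}$. By (R2), $\ell<1$ on the subgroup $[L,L]$. So $\rho([L,L])=1$, and $\rho(a),\rho(b)$ commute.

Hence $A=\langle\rho(g):\ell(g)<\varepsilon\rangle$ is abelian and normal in $\rho(P)$. Distinct cosets of $A$ in $\rho(P)$ are at distance at least $\varepsilon$. As $U(n)$ is compact, there are only finitely many. ∎

The next lemma is Clifford theory, in the spirit of [FT] and [NP].

**Lemma 6.** *Let $G$ be a perfect abstract quotient of a profinite group, with $m=m(G)<\infty$. Let $Q$ be the image of a non-trivial representation $G\to U(m)$. Then:*

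1. *$Q$ is finite;*
2. *every normal subgroup of $Q$ is scalar or irreducible;*
3. *every simple quotient $S$ of $Q$ satisfies $m(S)\le m^2-1$.*

*Proof.* By minimality of $m$, the group $Q$ is irreducible. It also has no non-trivial action on a set of at most $m$ points, since the deleted permutation representation would have dimension less than $m$. So $Q$ fixes each isotypic component of any normal subgroup. By irreducibility, every normal subgroup of $Q$ is isotypic.

(1) The abelian normal subgroup given by Lemma 5 is isotypic, hence scalar. So the centre of $Q$ has finite index. By Schur's theorem, $Q=[Q,Q]$ is finite.

(2) Let $R\trianglelefteq Q$. Write $\mathbb C^m=\mathbb C^a\otimes\mathbb C^b$ so that $R$ spans $M_a(\mathbb C)\otimes1$ and has commutant $1\otimes M_b(\mathbb C)$. The group $Q$ acts by conjugation on the trace-zero part of each algebra. By Schur's lemma, it has no non-zero fixed vector there. If $a,b\ge2$, we obtain a non-trivial representation of dimension $\min(a,b)^2-1<m$, which is impossible. So $a=1$ or $b=1$.

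(3) Choose $H\le Q$ minimal subject to mapping onto $S$, and let $B$ be the kernel of $H\to S$. By minimality, $H$ is perfect, every proper normal subgroup of $H$ lies in $B$, and every maximal subgroup of $H$ contains $B$. In particular $B$ lies in the Frattini subgroup, so it is nilpotent.

Let $W\subseteq\mathbb C^m$ be a non-trivial irreducible $H$-submodule, and let $\bar H$ be the image of $H$ in $\mathrm{PGL}(W)$. This group acts faithfully on the space $E$ of trace-zero endomorphisms of $W$, and $\dim E\le m^2-1$. Since $H$ is perfect, $\bar H\ne1$, and therefore $\bar H/\bar B\cong S$. If $\bar B=1$, we are done.

Otherwise $Z=Z(\bar B)$ is a non-trivial abelian normal subgroup of $\bar H$. The centre of $\bar H$ is trivial. Indeed, if $\bar h$ is central, then $x\mapsto[h,x]|_W$ is a homomorphism from the perfect group $H$ to the scalars. It is therefore trivial, and $h$ is scalar on $W$.

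So $Z$ is not central, and $\bar H$ permutes the weight spaces of $Z$ on $E$ non-trivially. Hence $H$ has a maximal subgroup of index at most $m^2-1$. That subgroup contains $B$, so $S$ acts non-trivially on at most $m^2-1$ points. ∎

*Proof of Theorem A(2) and (3).* Suppose $\lim_\omega\operatorname{cw}(G_i)=\infty$. Choose $g_i\in G_i$ that is not a product of fewer than $\min(i,\operatorname{cw}(G_i))$ commutators. The image of $(g_i)$ in $G$ is not a product of commutators. So $G$ has a non-trivial abelian quotient, and $m(G)=1$.

Suppose instead that this limit is finite. Then $G$ is perfect. By part (1) and (R7), its finite simple quotients are exactly the groups $S$ with $\lim_\omega\delta_S(G_i)=\infty$. This gives $m(G)\le\sigma$. If $m(G)<\infty$, Lemma 6 gives $\sigma\le m(G)^2-1$. This proves (3), and (2) follows. ∎

Here is a convenient special case. It includes all groups of bounded commutator width with soluble cosocle, however large that cosocle is.

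**Corollary 7.** *Let $F_i$ be finite $D$-quasirandom groups with $\operatorname{cw}(F_i)\le n$. Suppose that $N_i\trianglelefteq F_i$, that $F_i/N_i$ is a direct product of $n$-generator groups, and that an $F_i$-chief series of $N_i$ has at most $n$ non-abelian factors. Then $m(\prod_\omega F_i)\ge\sqrt{D+1}$ for every non-principal $\omega$.*

*Proof.* Let $m(S)<D$. A chief factor of $F_i$ isomorphic to $S$ would give a quotient $S$, by (R7). So $F_i$ itself normalises none of its $S$-factors.

A generating set of a direct factor of $F_i/N_i$ therefore normalises no $S$-factor of that direct factor. By Lemma 4, $\delta_S(F_i/N_i)\le n$. Each chief factor $S^k$ inside $N_i$ has $k\ge2$, and a finite transitive group of degree at least two contains a fixed-point-free element. One further element for each such chief factor gives $\delta_S(F_i)\le2n$. Thus $\sigma\ge D$ in Theorem A(3). ∎

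Yang [Y, §8.2] showed that products of increasingly quasirandom groups in $\mathcal C_n$ are self-Bohrifying. For a product of finite groups with its product topology, this property says that every finite-dimensional unitary representation is continuous. We obtain an exact criterion.

**Corollary 8.** *Let $G_i$ be finite groups. Every finite-dimensional unitary representation of $\prod_{i\in\mathbb N}G_i$ is continuous if and only if $\limsup\operatorname{cw}(G_i)<\infty$ and $\limsup\delta_S(G_i)<\infty$ for every $S$.*

*Proof.* If a condition fails, Theorem A gives a non-trivial representation of some non-principal ultraproduct. Its lift to the product kills the dense subgroup $\bigoplus G_i$, so it is discontinuous.

Conversely, fix $n$. By Jordan's theorem, only finitely many $S$ have $m(S)\le n^2-1$. By the hypotheses and Lemma 4, some tail $P=\prod_{i\ge i_0}G_i$ is perfect and has $\delta_S(P)<\infty$ for all these $S$. Proposition 3 and Lemma 6 give $m(P)>n$. So every $n$-dimensional unitary representation kills the open subgroup $P$. ∎

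## 6. Proof of Theorem C

We may assume $D\ge2$, so that $D$-quasirandom groups are perfect.

**Step 1.** *For any $r$, a Cartesian product $P=\prod_tE_t$ of finite $r$-generator $D$-quasirandom groups is $D$-quasirandom.*

By (R2), $P$ is perfect. Suppose $m(P)<D$, and let $\rho$ be a non-trivial representation of dimension $m(P)$. By Lemma 6, its image has some finite exponent $q$. By (R3), every element of $\prod_tE_t^q$ is a finite product of $q$th powers in $P$. So $\rho$ factors through $\prod_tE_t/E_t^q$.

Again by (R3), the groups $E_t/E_t^q$ have only finitely many isomorphism types. Identify the groups of each type. Every element of their product then takes only finitely many values. Hence the product is generated by diagonal subgroups, each consisting of the elements that are constant on a given set of indices of one type and trivial elsewhere. Each such subgroup is isomorphic to some $E_t/E_t^q$, so it is $D$-quasirandom and is killed by $\rho$. This is a contradiction.

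**Step 2: reduction to an ultraproduct.** It suffices to treat $P=\prod_{j\in I}F_j$, where the $F_j$ are finite and $D$-quasirandom, with normal subgroups $N_j$ as in the definition of $\mathcal D_n$.

Put $w=c(2n)$, so that $\operatorname{cw}(F_j/N_j)\le w$. Commutator length in $F_j$ takes at most $n$ values on $N_j$. Every value it takes on $F_j$ is within $w$ of one of these, and its values form an interval of integers starting at $0$. Hence $\operatorname{cw}(F_j)\le n(2w+1)$. In particular, every subproduct $P_J=\prod_{j\in J}F_j$ is perfect.

Suppose $m(P)<D$. Let $\rho$ be a non-trivial representation of dimension $m(P)$, with finite image $Q$. Lemma 6(2) and Schur's lemma give the following fact.

$(*)$ *The centraliser in $Q$ of a non-trivial perfect normal subgroup is scalar. In particular, of two commuting perfect normal subgroups of $Q$, one is trivial.*

Applying $(*)$ to the decompositions $P=P_J\times P_{I\setminus J}$ shows that $\mathcal U=\{J:\rho(P_{I\setminus J})=1\}$ is an ultrafilter. So $\rho$ factors through $F^*=\prod_{\mathcal U}F_j$. (This type of argument is due to Bergman and Nahlus; see [NY].) Stars will denote ultraproducts along $\mathcal U$, and we freely restrict the index set to members of $\mathcal U$.

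The group $N^*$ is a union of at most $n$ conjugacy classes of $F^*$. So $N^*\cap\ker\rho$ is a finite union of classes. By Łoś's theorem it equals $\prod_{\mathcal U}K_j$, for subgroups $K_j\le N_j$ normal in $F_j$. Replace $F_j,N_j$ by $F_j/K_j,N_j/K_j$. Now $\rho$ is injective on $N^*$. Thus $N^*$ is finite, and we may assume that $|N_j|=s$ for all $j$. By Step 1, $s>1$.

**Step 3: reduction to Step 1.** Fix $j$ and omit it from the notation. Write $F/N=\prod_tE_t$ with $d(E_t)\le n$, and put $C=C_F(N)$.

The group $F/CN$ has order at most $s!$. The images of the $E_t$ in it are perfect and commute pairwise. No non-trivial image lies in the product of the others, as it would then be abelian. So at most $s!$ of the images are non-trivial. Call the remaining indices $t$ *good*.

For good $t$, the preimage of $E_t$ in $C$ is a central extension of $E_t$ by $Z(N)$. Let $R_t$ be its derived subgroup. Then $R_t$ is normal in $F$ and is a perfect central extension of $E_t$, so $d(R_t)\le n$. For distinct good $t,u$ we have $[R_t,R_u]\le Z(N)\le Z(C)$, so $[R_t,R_u]=1$ by the three subgroups lemma. Every product of the $R_t$ therefore has commutator width at most $w$, and ultraproducts of such products are perfect.

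Let $R$ be the product of all the $R_t$. It centralises $N$, and $d(F/R)\le s+n\cdot s!$.

Now let $j$ vary. If $\rho(R^*)=1$, then Step 1, applied to the groups $F/R$, gives a contradiction. So $\rho(R^*)\ne1$, and $\rho(N^*)$ is scalar by $(*)$. As $\rho$ is injective on $N^*$, this subgroup is central in $F^*$. We may therefore assume that $N$ is central in $F$ for every $j$.

Then all $t$ are good and $F=RN$, so $F=R$ because $F$ is perfect. Write a non-trivial element of $N$ as $\prod_tr_t$ with $r_t\in R_t$. Projecting to $\prod_tE_t$ shows that every $r_t$ lies in $N$. So $R_t\cap N\ne1$ for some $t$, depending on $j$. Let $A$ be this $R_t$, and let $B$ be the product of the others.

Since $A^*\cap N^*\ne1$, we have $\rho(A^*)\ne1$. By $(*)$, $\rho(B^*)=1$. But each $F/B$ is a quotient of $A$, so it is an $n$-generator group, and it is $D$-quasirandom. This contradicts Step 1. ∎

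## 7. Proofs of Theorems D and E

*Proof of Theorem D.* Q.U.P. implies q.u.p., since non-principal ultraproducts ignore finitely many terms.

Suppose that a class $\mathcal F$ is not Q.U.P. The least value of $m$ on ultraproducts of $D$-quasirandom members of $\mathcal F$ is non-decreasing in $D$, so it must be bounded, say by $n$. Thus for every $k$, some ultraproduct of $k$-quasirandom members has a non-trivial homomorphism to $U(n)$.

Call an element $g$ of a group *$k$-visible* if every subset $X\ni g$ of size at most $k$ admits a map $\pi:X\to U(n)$ such that
$$\|\pi(g)-1\|\ge1,\qquad \pi(xy)=\pi(x)\pi(y)\ \text{ whenever }x,y,xy\in X.$$
The existence of $\pi$ depends only on the partial multiplication table of $X$, with $g$ marked. There are finitely many such tables, so $k$-visibility is a first-order property.

Any group with a non-trivial homomorphism to $U(n)$ has a $k$-visible element. By Łoś's theorem, for each $k$ there is a $k$-quasirandom $H_k\in\mathcal F$ with a $k$-visible element $g_k$. In a non-principal ultraproduct $H$ of the $H_k$, the element $g=(g_k)$ is $k$-visible for every $k$. By compactness of $U(n)^H$, there is a homomorphism $\pi:H\to U(n)$ with $\pi(g)\ne1$. So $\mathcal F$ is not q.u.p.

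Now let $\mathcal F$ consist of profinite groups. The stated boundedness condition implies q.u.p., by Theorem A(2). If it fails for one of the functions, say $\theta$, choose $G_i\in\mathcal F$ with $m(G_i)\ge i$ and $\theta(G_i)\ge i$. By Theorem A(2), their non-principal ultraproducts are not minimally almost periodic. ∎

*Proof of Theorem E.* For $i\ge1$, choose $r$ so large that $A=\mathrm{Alt}(i+5)^r$ cannot be generated by $i$ elements. Let $\Omega$ be the disjoint union of the coset spaces of all maximal subgroups of $A$, and put
$$G_i=S^\Omega\rtimes A.$$
For each $A$-orbit $O$, the subgroup $S^O$ is minimal normal in $G_i$ and is not centralised by $A$. So the normal closure of $A$ is $G_i$, and $m(G_i)\ge m(A)=i+4$.

The images in $A$ of any $i$ elements of $G_i$ lie in a maximal subgroup, so they fix a common point of $\Omega$. Hence $\delta_S(G_i)>i$. By Theorem A(1) and (R7), it remains to prove that every $g\in G_i$ is a commutator.

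By (R8), the image of $g$ in $A$ is a commutator $a=[b,b']$. Two elements of the coset $S^\Omega a$ are conjugate under $S^\Omega$ if, on each cycle of $a$, their cycle products are conjugate in $S$. It therefore suffices to show that the conjugacy classes of the cycle products of $[ub,vb']$ can be prescribed arbitrarily by choosing $u,v\in S^\Omega$.

Let $\Sigma$ be a torus with one boundary circle. It deformation retracts onto a bouquet of two loops $x,y$, and its boundary represents $[x,y]$. Letting $x,y$ act on $\Omega$ as $b,b'$ defines a finite cover $\widetilde\Sigma$ of $\Sigma$, which deformation retracts onto the Schreier graph of this action.

A choice of $u,v$ is exactly a labelling of the edges of this graph by elements of $S$. The boundary circles of $\widetilde\Sigma$ correspond to the cycles of $a$. The cycle products of $[ub,vb']$ are the products of the labels along the corresponding closed paths.

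Let $\Sigma'$ be a component of $\widetilde\Sigma$. Every homomorphism $\pi_1(\Sigma')\to S$ comes from a labelling, obtained by labelling a spanning tree trivially. Suppose $\Sigma'$ has degree $k$, genus $h$ and $l$ boundary circles. Then $l\le k$ and $2-2h-l=-k$, so $h\ge1$. We have
$$\pi_1(\Sigma')=\Big\langle\alpha_1,\beta_1,\dots,\alpha_h,\beta_h,\gamma_1,\dots,\gamma_l\ \Big|\ \prod_{j=1}^h[\alpha_j,\beta_j]=\gamma_1\cdots\gamma_l\Big\rangle,$$
where the $\gamma_j$ represent the boundary circles. Since $h\ge1$ and every element of $S$ is a commutator, the images of $\gamma_1,\dots,\gamma_l$ in $S$ can be chosen arbitrarily. Doing this on every component shows that $g$ is conjugate to a commutator. Hence $\operatorname{cw}(G_i)=1$. ∎
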